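\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\chr}{char}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\dv}{\mathrm{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Brauer groups of conics and flag varieties]{Brauer groups of function fields of conics and flag varieties over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

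\begin{abstract}
We prove that $\Br(E)\cong\Br(k(t))$ for the function field $E$ of every smooth conic over every global field $k$. This determines the Ulm invariant left open by Fein, Schacher and Sonn in 1988, and removes all the hypotheses, including Leopoldt's conjecture, from a theorem of Sonn and Swallow. We prove the same for the function field of every projective homogeneous variety of positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

For an $\ell$-primary abelian group $A$, put $A(0)=A$, $A(\lambda+1)=\ell A(\lambda)$, and $A(\lambda)=\bigcap_{\mu<\lambda}A(\mu)$ for limit ordinals $\lambda$. The Ulm invariants of $A$ are
\[
u_\lambda(A)=\dim_{\F_\ell} A(\lambda)[\ell]/A(\lambda+1)[\ell].
\]
By Ulm's theorem, a countable $A$ is determined by these invariants and the rank of its maximal divisible subgroup $A_\dv$. Any homomorphism $A\to A'$ maps $A(\lambda)$ into $A'(\lambda)$.

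\subsection*{Previous results}
Let $k$ be a global field. Building on \cite{FS}, Fein, Schacher and Sonn \cite{FSS1} determined the Brauer groups of rational function fields over $k$. For a function field $E/k$ of genus zero, they showed \cite{FSS2} that the Ulm invariants of $\Br(E)$ agree with those of $\Br(k(t))$, with one possible exception: the invariant $u_{\omega2}$ of the $2$-primary part.

Sonn and Swallow \cite{SS} proved that this invariant vanishes, so that $\Br(E)\cong\Br(k(t))$, under three hypotheses:
\begin{itemize}
\item $k$ is a totally real number field;
\item $E$ is split by the first layer $l$ of the cyclotomic $\Z_2$-extension of $k$;
\item Leopoldt's conjecture holds for $l$ at $2$.
\end{itemize}
To my knowledge this is the best previous result. It does not cover, for example, the conic $x^2+y^2+1=0$ over $\Q$.

\subsection*{New results}

\begin{theorem}\label{conic}
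Let $k$ be any global field and $E$ the function field of any smooth conic over $k$. Then $\Br(E)\cong\Br(k(t))$ as abstract groups.
\end{theorem}

This is a special case of a theorem in all dimensions. Let $k^s$ be a separable closure of $k$, with Galois group $G_k$, and write $X^s=X\times_k k^s$. We call $X$ \emph{projective homogeneous} if a semisimple $k$-group $H$ acts on it and $X^s\cong H^s/P$ equivariantly, for a smooth parabolic subgroup $P$.

For a real place $v$, let $R_v\subset\R$ be the real closure of $k$ at $v$. Let $s_v$ be the level of the field $R_v(X)$, that is, the least number of squares with sum $-1$. By Pfister's theorem, $s_v$ is a power of $2$ or is infinite.

\begin{theorem}\label{main}
Let $X$ be a smooth, projective, geometrically integral variety of positive dimension over a global field $k$. Assume that:
\begin{enumerate}
\item[(a)] $\Pic(X^s)$ is a direct summand of a finitely generated permutation $G_k$-module;
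\item[(b)] $\Br(X^s)^{G_k}$ has no $\ell$-torsion for any prime $\ell\ne\chr k$;
\item[(c)] either $X$ is projective homogeneous, or $s_v\neq4$ for all real places $v$.
\end{enumerate}
Then $\Br(k(X))\cong\Br(k(t))$. In particular, this holds for every projective homogeneous variety of positive dimension over $k$.
\end{theorem}

For the last assertion, note that if $X$ is projective homogeneous, then $X^s$ is rational and $\Pic(X^s)$ is free on the classes of the Schubert divisors, which $G_k$ permutes. Thus all Severi--Brauer varieties and all smooth quadrics of positive dimension are covered. By the Lefschetz theorems, so is every smooth complete intersection of dimension at least $3$ with a point over each real completion of $k$. Curves of positive genus are not treated.

The main arithmetic input is the following. Put $T(k)=\Hom_{\rm cont}(G_k,\Z_\ell)$.

\begin{theorem}\label{cores}
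Let $k$ be a global field, $\ell\neq\chr k$ a prime, and $\xi\in\Br(k)$. Then $T(k)$ is generated by the subgroups $\Cor_{L/k}T(L)$, where $L$ runs over the finite separable splitting fields of $\xi$.
\end{theorem}

Theorem \ref{conic} is proved in Sections 2--5. Section 6 is needed only for homogeneous varieties with some $s_v=4$.

\subsection*{Sources of ideas}
Section 2 makes a R\'edei-type matrix of Hilbert symbols have maximal rank. For imaginary quadratic fields, first layers of $\Z_2$-extensions were studied by Carroll and Kisilevsky \cite{CK}. Section 4 follows the approach through character groups of \cite{FS,FSS1}, and for conics its conclusion is known \cite{FSS2}. The relevance of corestriction to $u_{\omega2}$ appears in \cite{SS}. Section 6 uses the relation between the class of $-1$ and the parity of the genus of real curves, as in Benoist--Wittenberg \cite{BW}, to obtain an obstruction in the spirit of Benoist--Ottem \cite{BO}.

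\subsection*{Notation and standard facts}
The prime $\ell$ is always different from the characteristic, and $A\{\ell\}$ is the $\ell$-primary part of $A$. For a field $E$ put $\Xi(E)=H^1(E,\Q_\ell/\Z_\ell)$. Then $\Xi(E)_\dv[\ell]$ is the image of $T(E)$ under reduction modulo $\ell$. We write $(\chi,f)$ for cyclic algebra classes, $(a,b)$ for quaternion classes, and $(a,b)_v\in\F_2$ for Hilbert symbols.

We use class field theory, the Grunwald--Wang theorem and Tate's Euler characteristic formula as in \cite{NSW}. For residues, purity and the Merkurjev--Suslin theorem see \cite{CTS,GS}. We also use two standard facts.

\begin{enumerate}
\item[(F1)] If $\psi$ is the quadratic character attached to $\sqrt e$, the connecting map of $0\to\Z/2\to\Z/4(\psi)\to\Z/2\to0$ is $x\mapsto\Sq^1x+(e)\cup x$. For $\mu_4$ it is $\Sq^1+\rho$, where $\rho=(-1)$. In degree one, $\Sq^1x=x^2$.
\item[(F2)] For $X$ smooth, projective and geometrically integral over a field $M$, there is an exact sequence, functorial in $M$,
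\[
\Pic(X)\to\Pic(X^s)^{G_M}\to\Br(M)\to\Br(M(X)).
\]
\end{enumerate}

\section{Constructing $\Z_2$-extensions}

In this section $k$ is a number field with at least one real place, and $r$ is its number of archimedean places. For totally positive $d\in k^*$, let $\psi_d$ be the quadratic character of $k(\sqrt{-d})$. Define
\[
W_d=\operatorname{im}\bigl(H^1(k,\Z_2(\psi_d))\to H^1(k,\Z/2)=k^*/k^{*2}\bigr).
\]

\begin{lemma}\label{count}
Let $S$ be a finite set of places containing the archimedean and dyadic places, with $\Pic(\OO_S)=0$. Let $d\in\OO_S^*$ be totally positive, and put
\[
W=\{b\in\OO_S^*/\OO_S^{*2}:(b,d)=0\text{ in }\Br(k)\}.
\]
If $\dim W\le r+1$, then $W\subset W_d$.
\end{lemma}

\begin{proof}
Let $G_S$ be the Galois group of the maximal extension unramified outside $S$. Then $H^1(G_S,\Z/2)=\OO_S^*/\OO_S^{*2}$. The $\Z_2$-module $J=H^1(G_S,\Z_2(\psi_d))$ is finitely generated, and $J/2J$ embeds in $H^1(G_S,\Z/2)$. By (F1), an element $b$ of the image satisfies $0=(b,b)+(b,-d)=(b,d)$. So the image lies in $W$.

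Every complex conjugation acts by $-1$ on $\Z_2(\psi_d)$, and $H^0(G_S,\Z_2(\psi_d))=0$. Tate's Euler characteristic formula therefore gives
\[
\operatorname{rank}J-\operatorname{rank}H^2(G_S,\Z_2(\psi_d))=r.
\]
Moreover $J[2]\cong H^0(G_S,\Z/2)\ne0$. Hence $\dim J/2J\ge r+1$, and the image of $J$ is all of $W$.
\end{proof}

\begin{proposition}\label{construct}
\begin{enumerate}
\item[(i)] If $c\in k^*$ is a nonsquare in $k_{v_0}$ for some dyadic place $v_0$, then $c\in W_d$ for some totally positive $d$.
\item[(ii)] There is a totally positive $d$ such that $W_d$ contains elements of every signature.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both parts together. In case (i) put $\Omega=\emptyset$. In case (ii) put $c=1$ and let $\Omega$ be the set of real places.

\emph{Local data.} Choose a finite set $S_0$ containing the archimedean and dyadic places, with $\Pic(\OO_{S_0})=0$ and $c\in\OO_{S_0}^*$. Put $s=|S_0|$, and consider the $\F_2$-vector spaces, written additively,
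\[
V=\prod_{v\in S_0}k_v^*/k_v^{*2},\qquad U_0=\OO_{S_0}^*/\OO_{S_0}^{*2}.
\]
They have dimensions $2s$ and $s$. The symmetric form $\langle x,y\rangle=\sum_{v\in S_0}(x_v,y_v)_v$ on $V$ is nondegenerate. The map $U_0\to V$ is injective, because $k$ has no unramified quadratic extension split at $S_0$. By Hilbert reciprocity, $U_0^\perp=U_0$.

For each finite $v\in S_0$ choose a nontrivial $\delta_v\in k_v^*/k_v^{*2}$ with $(c,\delta_v)_v=0$. In case (i) require also that $\delta_{v_0}\ne c$. This is possible because $\dim k_v^*/k_v^{*2}$ is at least $2$, and at least $3$ for dyadic $v$. Let $\Delta\subset V$ be spanned by the $\delta_v$ and the factors $k_v^*/k_v^{*2}$ with $v\in\Omega$. Put
\[
Z=U_0\cap\Delta,\qquad Z'=U_0\cap\Delta^\perp=(U_0+\Delta)^\perp,\qquad m=\dim Z.
\]
Since $\dim\Delta=s-r+|\Omega|$, we have $\dim Z'=m+r-|\Omega|$. In case (i), $c\notin Z$ by the choice of $\delta_{v_0}$. So in both cases $Z$ embeds in $\bar U=U_0/\F_2c$, and the image of $Z'$ in $\bar U$ contains a subspace $Z''$ of dimension $m$.

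Two subspaces of equal dimension have a common complement, since a vector space is never the union of two proper subspaces. Let $C$ be a common complement of $Z$ and $Z''$ in $\bar U$. Choose $y_1,\dots,y_m\in V$ inducing a basis of the linear forms on $\bar U/C$. Then:
\begin{enumerate}
\item[(1)] $\langle c,y_i\rangle=0$ for all $i$;
\item[(2)] $y_1,\dots,y_m$ are independent modulo $U_0+\Delta$, since they are independent as forms on $Z'$;
\item[(3)] no nonzero element of $Z$ is orthogonal to all of $y_1,\dots,y_m$.
\end{enumerate}
Put $\delta=\sum_v\delta_v$ and $y_0=\delta+y_1+\dots+y_m$. Then (1) also holds for $i=0$.

\emph{Choice of $d$.} By Dirichlet's theorem for ray classes, there are $q_0,\dots,q_m\in k^*$ with classes $y_0,\dots,y_m$ in $V$ which generate distinct prime ideals $\q_0,\dots,\q_m$ of $\OO_{S_0}$. Put
\[
d=q_0q_1\cdots q_m,\qquad S=S_0\cup\{\q_0,\dots,\q_m\}.
\]
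The class of $d$ in $V$ is $\delta$, so $d$ is totally positive. For $b\in U_0$, reciprocity gives
\begin{equation}\label{recip}
(b,d)_{\q_i}=(b,q_i)_{\q_i}=\langle b,y_i\rangle. \tag{$*$}
\end{equation}
By (1) and the choice of the $\delta_v$, all the symbols $(c,d)_v$ vanish. Thus $c$ lies in the space $W$ of Lemma \ref{count}.

\emph{Independence.} We claim that the following linear forms on $\OO_S^*/\OO_S^{*2}$ are jointly independent:
\[
b\mapsto(b,d)_v\quad(v\in S\text{ finite},\ v\ne\q_0),\qquad
b\mapsto(b,-1)_v\quad(v\in\Omega).
\]
A relation among them has the form
\[
\langle b,x\rangle+\sum_{i=1}^m\epsilon_i(b,d)_{\q_i}=0\quad\text{for all }b,
\]
with $x\in\Delta$ and $\epsilon_i\in\F_2$. Taking $b\in U_0$ and using \eqref{recip}, we get $x+\sum\epsilon_iy_i\in U_0^\perp=U_0$. By (2), all $\epsilon_i$ vanish, and so $x\in Z$. Taking $b=q_i$ now gives $\langle y_i,x\rangle=0$ for all $i$. By (3), $x=0$. This proves the claim.

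The first family has $|S|-r-1$ members, and by reciprocity its common kernel is $W$. Hence $\dim W=r+1$, and $W\subset W_d$ by Lemma \ref{count}. This proves (i). The claim also shows that the signs at the places of $\Omega$ are independent on $W$, which proves (ii).
\end{proof}

\section{Two applications}

\begin{proof}[Proof of Theorem \ref{cores}]
We may work with one $\chi\in T(k)$ at a time. If $\chi=\Cor_{M/k}\chi'$ with $\chi'\in T(M)$, transitivity of corestriction allows us to replace $(k,\xi,\chi)$ by $(M,\xi_M,\chi')$. Two kinds of replacement are always available.

First, we may take any finite separable $M/k$ of degree prime to $\ell$. Second, if $\chi\neq0$, we may take the layer $k_n$ of degree $\ell^n$ in the $\Z_\ell$-extension cut out by $\chi$. Indeed, $\chi_n=\ell^{-n}\chi|_{G_{k_n}}$ lies in $T(k_n)$, and $\Cor\chi_n=\chi$ because $T(k)$ is torsion-free.

\emph{Step 1: removing real places.} Suppose $k$ has a real place. If $\ell$ is odd, pass to $k(\sqrt{-1})$. Let $\ell=2$. We may assume that $\chi$ is surjective. Its $\Z_2$-extension is ramified at some dyadic place, so $\chi$ maps the decomposition group there onto $2^n\Z_2$ for some $n$. Pass to $(k_n,\chi_n)$; this field still has real places. Now $\chi\bmod2$ is the Kummer character of an element $c$ that is a nonsquare at a dyadic place.

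Proposition \ref{construct}(i) gives a totally positive $d$ and a cocycle $z\colon G_k\to\Z_2(\psi_d)$ with $z\equiv\chi\pmod2$. Put $L=k(\sqrt{-d})$. Then $z|_{G_L}$ is a homomorphism, and the nontrivial automorphism of $L/k$ sends it to its negative. Its corestriction therefore restricts to zero on $G_L$, and so is zero. Consequently
\[
\chi'=\tfrac12(\chi+z)|_{G_L}\in T(L),\qquad \Cor_{L/k}\chi'=\chi.
\]
The field $L$ has no real places.

\emph{Step 2: finite places.} We may now assume that $k$ has no real places. After an extension of degree prime to $\ell$, we may also assume that $\xi$ is $\ell$-primary. Let $\Sigma$ be the finite set of places where $\xi$ has nonzero invariant. If $\Sigma$ is empty, then $\xi=0$ and we are done. Otherwise, call $\theta\in T(k)$ \emph{good} if it is nonzero on the decomposition group at every place of $\Sigma$.

For good $\theta$, the local degrees at $\Sigma$ of the layers of its $\Z_\ell$-extension are unbounded powers of $\ell$. A sufficiently high layer therefore splits $\xi$, and $\theta$ is a corestriction from that layer.

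A character $\kappa$ defining the cyclotomic $\Z_\ell$-extension is good; in positive characteristic this is the constant $\Z_\ell$-extension. Hence $\chi+j\kappa$ is good for all but finitely many $j\in\Z$. Writing $\chi=(\chi+j\kappa)-j\kappa$ finishes the proof.
\end{proof}

The second application shows that certain nondivisible classes of $\Br(k)$ become divisible in the function field.

\begin{proposition}\label{real}
Let $X$ be a geometrically integral variety over a number field $k$, and put $F=k(X)$. Let $v$ be a real place with $s_v\le2$. There is $\beta_v\in\Br(k)[2]$ whose only nonzero real invariant is at $v$, and whose image lies in $\Br(F)\{2\}_\dv$.
\end{proposition}

\begin{proof}
Choose a finite extension $k'\subset R_v$ of $k$ containing $\sqrt2$ such that $(-1,-1)$ splits over $F'=Fk'$. Let $w$ be the real place of $k'$ induced by $R_v$. By Proposition \ref{construct}(ii) over $k'$, there are a totally positive $d$ and an element $b\in W_d$ that is negative exactly at $w$. Put $L=k'(\sqrt{-d})$. The Kummer character of $b$ over $L$ lifts to $T(L)$, so it lies in $\Xi(L)_\dv$.

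Since $\sqrt2\in k'$, the algebra $(-1,-1)$ is split at all finite places of $k'$. It is therefore split by the totally imaginary field $L$. So $(-1,-1)=(-d,a)$ for some $a\in k'^*$, which must be totally negative. This algebra splits over $F'$, so $a=N_{F'L/F'}(f)$ for some $f\in(F'L)^*$.

Consider the homomorphism
\[
\Xi(L)\to\Br(F)\{2\},\qquad\theta\mapsto\Cor_{F'L/F}(\theta,f).
\]
By the projection formula, it sends the Kummer character of $b$ to the image of $\beta_v=\Cor_{k'/k}(b,a)$. That image is therefore in $\Br(F)\{2\}_\dv$. The only nonzero real invariant of $(b,a)$ is at $w$, so the only one of $\beta_v$ is at $v$.
\end{proof}

\section{The Ulm invariants below $\omega2$}

\begin{lemma}\label{chars}
Let $E$ be a finitely generated field, and let $E_0$ be the algebraic closure of the prime field in $E$.
\begin{enumerate}
\item[(i)] Every element of $\Xi(E)(\omega)$ is unramified at each discrete valuation whose residue field is finitely generated and of characteristic $\ne\ell$.
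\item[(ii)] $\Xi(E)(\omega2)=\Xi(E_0)_\dv$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\kappa$ be the residue field. Restriction to inertia maps $\Xi(E)$ into $\Hom_{G_\kappa}(\Z_\ell(1),\Q_\ell/\Z_\ell)$. This group is finite, since $\mu_{\ell^\infty}\not\subset\kappa$. So $\Xi(E)(\omega)$ maps to zero.

(ii) Choose a regular integral affine scheme $\mathcal U$ of finite type over $\Z[1/\ell]$ with function field $E$. By (i) and purity, $\Xi(E)(\omega)\subset H^1(\mathcal U,\Q_\ell/\Z_\ell)$. The group $H^1(\mathcal U,\Z/\ell)$ is finite: after adjoining $\mu_\ell$, this follows from Kummer theory and the finite generation of the unit and Picard groups. Thus $\Xi(E)(\omega)$ is the direct sum of a finite group and a divisible group, and $\Xi(E)(\omega2)$ is divisible.

Let $Y$ be the fibre of $\mathcal U$ over the prime field of $E$. It is smooth and geometrically connected over $E_0$. The theorem of Katz and Lang \cite[Theorem 1]{KL} says that the pro-$\ell$ part of $\ker(\pi_1^{\rm ab}(Y)\to G_{E_0}^{\rm ab})$ is finite. So $\Xi(E_0)$ has finite index in $H^1(Y,\Q_\ell/\Z_\ell)$, and it contains every divisible subgroup of that group.
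\end{proof}

From now on $X$ is smooth, projective and geometrically integral over a global field $k$. We write $F=k(X)$ and $B=\Br(F)\{\ell\}$.

\begin{proposition}\label{low}
Suppose that $X$ is a conic or that $\dim X\ge2$. Then $B_\dv$ has rank $\aleph_0$, and for every integer $n\ge0$,
\[
u_{\omega+n}(B)=\aleph_0,\qquad
u_n(B)=\begin{cases}\aleph_0&\text{if }k(\mu_{\ell^{n+1}})\ne k(\mu_{\ell^{n+2}}),\\0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
\emph{Step 1: direct summands.} Let $L/k$ be finite separable with $X(L)\neq\emptyset$. We show that $\Xi(L)^j$ is a direct summand of $B$ for every $j$.

There are infinitely many discrete valuations of $F/k$ whose residue field is $L$ or a rational function field over $L$. For a conic, $X(L)$ is Zariski dense in the Weil restriction of $X_L\cong\mathbb P^1_L$, while the points defined over proper intermediate fields lie in a proper closed subset. If $\dim X\ge2$, blow up a closed point whose residue field embeds in $L$. The exceptional projective space has infinitely many closed points with residue field $L$, and we blow up any one of them.

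Take $j$ such valuations $v_1,\dots,v_j$. Each $v_i$ has an extension $w_i$ to $FL$ with the same residue field $\kappa_i$, inducing the given inclusion $L\subset\kappa_i$. Choose $f_i\in(FL)^*$ with valuation $1$ at $w_i$ and $0$ at every other extension of $v_1,\dots,v_j$. For $\chi_i\in\Xi(L)$, the class $\sum_i\Cor_{FL/F}(\chi_i,f_i)$ has residue $\chi_i$ at $v_i$. Finally, $\Xi(L)\to\Xi(\kappa_i)$ has a retraction, obtained by iterating $\chi\mapsto\partial_{t=0}(\chi,t)$. This proves the assertion.

Since $\Xi(L)_\dv\ne0$ and $B$ is countable, $B_\dv$ has rank $\aleph_0$. Likewise $u_\lambda(B)=\aleph_0$ as soon as $u_\lambda(\Xi(L))\ne0$ for one such $L$. Put $m=\ell^{n+1}$.

\emph{Step 2: the invariant at $\omega+n$.} Choose a finite separable $M/k$ with $\mu_{\ell m}\subset M$ and $X(M)\ne\emptyset$. It has no real places. Fix a finite place $\p\nmid\ell$. By weak approximation, choose successively $a,b,e\in M^*$ such that:
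\begin{itemize}
\item $a$ is a uniformizer at $\p$ and a local $m$-th power at each place above $\ell$;
\item $b$ is a unit at $\p$ that generates the multiplicative group of the residue field, and is a local $m$-th power above $\ell$ and at every finite place other than $\p$ where $a$ is not a unit;
\item $e$ is a uniformizer at each finite place not above $\ell$ where $a$ or $b$ is not a unit.
\end{itemize}
Put $L=M(e^{1/m})$. The Kummer character $\chi\in\Xi(L)[m]$ of $b$ is unramified everywhere, hence locally divisible. By Grunwald--Wang, $H^2(L,\Z/\ell^i)$ injects into the product of its localizations for all $i$; the special case does not occur because $\mu_4\subset L$ when $\ell=2$. So $\chi\in\Xi(L)(\omega)$.

Choose an id\`ele $y$ of $L$ with $y_w^m=a$ for $w\mid\ell$, and $w(y_w)=w(a)/m$ at the other finite places. Every $\theta\in\Xi(L)(\omega)$ is unramified away from $\ell$ by Lemma \ref{chars}(i), so $m\theta(y)=\theta(y^m/a)=0$. On the other hand, $\chi(y)$ is the value of $\chi$ at the Frobenius above $\p$, which has order $m$. Evaluation at $y$ therefore splits off a summand $\Z/m$ of $\Xi(L)(\omega)$. Hence $u_{\omega+n}(\Xi(L))\ne0$.

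\emph{Step 3: the case $k(\mu_m)\ne k(\mu_{\ell m})$.} By Hilbert irreducibility, choose a finite separable $L/k$ linearly disjoint from $k(\mu_{\ell m})$ with $X(L)\ne\emptyset$. By Chebotarev's theorem, there is a finite place $w\nmid\ell$ with $\mu_m\subset L_w$ and $\mu_{\ell m}\not\subset L_w$. By Grunwald--Wang, there is $\chi\in\Xi(L)$ of order $m$ that is totally ramified at $w$. Then $\ell^n\chi$ has order $\ell$ and is ramified at $w$, whereas every element of $m\Xi(L)$ is unramified at $w$. So $u_n(\Xi(L))\ne0$.

\emph{Step 4: the case $k(\mu_m)=k(\mu_{\ell m})$.} Put $k'=k(\mu_\ell)$ if $\ell$ is odd and $k'=k(\mu_4)$ if $\ell=2$. The cyclotomic character maps $G_{k'}$ onto some $1+\ell^i\Z_\ell$. The hypothesis forces $i\ge n+2$, so $\mu_{\ell m}\subset k'$. By Merkurjev--Suslin, $\Br(Fk')[\ell]$ is generated by symbols, so it lies in $m\Br(Fk')$. It suffices to show that every $\alpha\in B(n)[\ell]$ is a corestriction from $\Br(Fk')[\ell]$.

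This is clear if $\ell\nmid[k':k]$. Otherwise $\ell=2$, $[k':k]=2$ and $n\ge1$, and we argue as in \cite{LLT}. Since $\alpha\in2B$, it lifts to $H^2(F,\mu_4)$. Being a sum of symbols, it also lifts to $H^2(F,\mu_4^{\otimes2})=H^2(F,\Z/4)$. By (F1), $\rho\cup\alpha=0$. Now use the exact sequence
\[
H^2(Fk',\Z/2)\xrightarrow{\Cor}H^2(F,\Z/2)\xrightarrow{\rho\,\cup}H^3(F,\Z/2).\qedhere
\]
\end{proof}

\section{Elements of height at least $\omega2$}

Let $B_0\subset B$ be the image of $\Br(k)\{\ell\}$. The classes in $\Br(k)\{\ell\}$ with trivial real invariants form a divisible group. In particular, $\ell B_0$ is divisible.

\begin{proposition}\label{reduce}
Under hypotheses \textup{(a)} and \textup{(b)}, we have $B(\omega2)\subset B_\dv+B_0$.
\end{proposition}

\begin{proof}
Put $G=G_k$, $K=k^s(X)$, $N=\Pic(X^s)$ and $\Div=\Div(X^s)$. For a discrete $G$-module $A$ write $h(A)=H^2(G,A)\{\ell\}$.

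Shapiro's lemma gives $h(\Z[G/G_L])=\Xi(L)$. For $M\subset L$, the projection $\Z[G/G_L]\to\Z[G/G_M]$ induces corestriction. Thus
\[
h(\Div)=\bigoplus_D\Xi(k_D),
\]
where $D$ runs over the prime divisors of $X$ and $k_D$ is the separable closure of $k$ in $k(D)$. Also $h(K^*)=\ker(B\to\Br(K))$. Up to sign, the map $h(K^*)\to h(\Div)$ is the residue map, through the inclusions $\Xi(k_D)\subset\Xi(k(D))$.

Let $\mathcal K$ be the kernel of $\phi\colon h(\Div)_\dv\to h(N)_\dv$, and let $\mathcal B\subset h(K^*)$ be its inverse image. We have $H^1(G,N)=0$ by (a), and $H^3(G,k^{s*})=0$ by class field theory. The sequence $0\to k^{s*}\to K^*\to\Div\to N\to0$ therefore gives an exact sequence
\[
0\to B_0\to\mathcal B\to\mathcal K\to0.
\]

\emph{Step 1: $B(\omega2)\subset\mathcal B$.} Let $\alpha\in B(\omega2)$. Its residue at $D$ lies in $\Xi(k(D))(\omega2)$, hence in $\Xi(k_D)_\dv$ by Lemma \ref{chars}(ii). So all residues of $\alpha_K$ on $X^s$ vanish. By purity and (b), $\alpha_K\in\Br(X^s)^G\{\ell\}=0$. Thus $\alpha\in h(K^*)$. Its image in $h(\Div)$ lies in $h(\Div)_\dv$ and dies in $h(N)$, as required.

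\emph{Step 2: $\phi$ is surjective on $\ell$-torsion.} By (a), there is a split surjection $\bigoplus_i\Z[G/G_{M_i}]\to N$. So $h(N)_\dv[\ell]$ is generated by elements $\nu_*\chi$, where $\nu\colon\Z[G/G_M]\to N$ is a $G$-map and $\chi\in\Xi(M)_\dv[\ell]$.

Let $\xi\in\Br(M)$ be the image of $\nu(1)\in N^{G_M}$ under (F2). Theorem \ref{cores}, reduced modulo $\ell$, gives
\[
\chi=\sum_j\Cor_{L_j/M}\chi_j,\qquad\chi_j\in\Xi(L_j)_\dv[\ell],
\]
where each $L_j$ splits $\xi$. By (F2), $\nu(1)$ is the class of a divisor defined over $L_j$. So the composite $\Z[G/G_{L_j}]\to\Z[G/G_M]\to N$ lifts to a $G$-map $\nu_j\colon\Z[G/G_{L_j}]\to\Div$. Then $\nu_*\chi=\phi(\sum_j\nu_{j*}\chi_j)$, and $\sum_j\nu_{j*}\chi_j\in h(\Div)_\dv[\ell]$.

\emph{Step 3.} Let $x\in\mathcal K$, and write $x=\ell y$ with $y\in h(\Div)_\dv$. By Step 2 there is $z\in h(\Div)_\dv[\ell]$ with $\phi(z)=\phi(y)$. Then $x=\ell(y-z)$ and $y-z\in\mathcal K$. So $\mathcal K$ is divisible.

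It follows that $\mathcal B=\ell\mathcal B+B_0$. Multiplying by $\ell$ and using $\ell B_0=\ell^2B_0$ gives $\ell\mathcal B=\ell^2\mathcal B$. So $\ell\mathcal B$ is divisible, and $\mathcal B\subset B_\dv+B_0$.
\end{proof}

\begin{lemma}\label{level}
Assume \textup{(c)} and let $\ell=2$. Suppose that $\alpha_0\in\Br(k)\{2\}$ maps into $B(\omega2)$, and that $\inv_v\alpha_0\ne0$ at a real place $v$. Then $s_v\le2$.
\end{lemma}

\begin{proof}
Over $R_v$ we have $\alpha_0=(-1,-1)=\rho^2$. This class is divisible by $2$ in $\Br(R_v(X))$, so $\rho^3=0$ over $R_v(X)$ by (F1). By a theorem of Merkurjev and Suslin, $(a,b)\cup(c)=0$ only if $c$ is a reduced norm from $(a,b)$. Hence $-1$ is a sum of four squares in $R_v(X)$. This proves the lemma if $s_v\ne4$. The remaining case, where $X$ is projective homogeneous and $s_v=4$, is excluded in Section 6.
\end{proof}

For a conic, $s_v\in\{2,\infty\}$, so Section 6 is not needed.

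\begin{proof}[Proof of Theorems \ref{conic} and \ref{main}]
We first show that $B(\omega2)=B_\dv$. By Proposition \ref{reduce}, it suffices to treat an element of $B(\omega2)$ that is the image of some $\alpha_0\in\Br(k)\{\ell\}$. Let $\Sigma$ be the set of real places where $\alpha_0$ is nonzero; it is empty unless $\ell=2$. By Lemma \ref{level}, Proposition \ref{real} applies to each $v\in\Sigma$. The class $\alpha_0-\sum_{v\in\Sigma}\beta_v$ has trivial real invariants, so it lies in $\Br(k)\{\ell\}_\dv$. Each $\beta_v$ maps into $B_\dv$. Hence so does $\alpha_0$.

Thus $u_\lambda(B)=0$ for all $\lambda\ge\omega2$. A curve satisfying (a) is a conic, so Proposition \ref{low} gives the other Ulm invariants and the rank of $B_\dv$. These depend only on $k$ and $\ell$. The argument also applies to $X=\mathbb P^1$, so Ulm's theorem gives $B\cong\Br(k(t))\{\ell\}$.

Finally, suppose $\chr k=p>0$. The Brauer group of any field of characteristic $p$ is $p$-divisible. The group $\Br(k)[p]$ is infinite, and $\Br(k)\to\Br(F)$ has finite kernel by (F2) and (a). So $\Br(F)\{p\}$ and $\Br(k(t))\{p\}$ are both divisible of rank $\aleph_0$.
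\end{proof}

\section{Homogeneous varieties of level four}

Let $Q\subset\mathbb P^4$ be the quadric $x_0^2+\dots+x_4^2=0$, and let $\HH=(-1,-1)$. Since $\Pic(Q^s)$ is generated by $\OO(1)$, (F2) shows that $\Br(M)\to\Br(M(Q))$ is injective for every field $M$ of characteristic zero. We first treat $Q$, and then reduce the general case to it.

Unspecified coefficients in \'etale cohomology are $\Z/2$. If $Y$ is a smooth real variety without real points, $H^*(Y)$ is the singular cohomology of the manifold $Y(\C)/\sigma$, where $\sigma$ is complex conjugation. The class of the double cover $Y(\C)\to Y(\C)/\sigma$ is $\rho$.

\begin{lemma}\label{surface}
Let $Y$ be a smooth projective real surface with $Y(\R)=\emptyset$. Then $\rho^3x=0$ for all $x\in H^1(Y)$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is connected, so that $H^4(Y)=\Z/2$. For a smooth curve $\Gamma\subset Y$, the closed surface $\Gamma(\C)/\sigma$ has $w_1=\rho$. On a closed surface, $w_1^2$ is the Euler characteristic modulo $2$. By adjunction,
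\[
\rho^2[\Gamma]=\tfrac12\,\Gamma\cdot(\Gamma+K_Y)\bmod2.
\]
The image of $x$ in $\Pic(Y)$ is a $2$-torsion line bundle. Its first Chern class modulo $2$ is $x^2+\rho x$, by (F1) and the Kummer sequence. By Bertini's theorem, this bundle is $\OO(\Gamma_1-\Gamma_2)$ for smooth curves $\Gamma_1,\Gamma_2$. These are numerically equivalent, so the displayed formula gives $\rho^2(x^2+\rho x)=0$.

The four-manifold $Y(\C)/\sigma$ is orientable, so $\Sq^1\colon H^3(Y)\to H^4(Y)$ vanishes. Thus $\rho^2x^2=\Sq^1(\rho^2x)=0$, and therefore $\rho^3x=0$.
\end{proof}

\begin{proposition}\label{quadric}
If $k\subset\R$ is a number field, then $\HH\notin\Br(k(Q))\{2\}(\omega+1)$.
\end{proposition}

\begin{proof}
Suppose $\HH=2\gamma$ with $\gamma\in\Br(k(Q))\{2\}(\omega)$. Choose a divisor $Y\subset Q$ such that $\gamma$ comes from a class in $H^2(Q\setminus Y,\mu_4)$ whose image in $H^2(Q\setminus Y,\mu_2)$ is $\rho^2$.

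For each component $D$ of $Y$, let $f_D\colon\tilde D\to Q$ be a projective resolution of $D$. The residue $x_D$ of $\gamma$ at $D$ is killed by $2$ and lies in $\Xi(k(D))(\omega)$. By Lemma \ref{chars}(i) and purity, $x_D\in H^1(\tilde D)$. We claim that
\[
\rho^3=\sum_Df_{D*}x_D\quad\text{in }H^3(Q).
\]

By purity, restriction to the complement $Q'$ of a closed subset of codimension at least $2$ is injective on $H^3$. Choose $Q'$ so that $Y'=Y\cap Q'$ is smooth and $\coprod\tilde D\to Y$ is an isomorphism over $Y'$. In compatible injective resolutions, choose a $\mu_4$-valued cochain $g$ on $Q'$ which lifts a cocycle for $\rho^2$ and restricts on $Q'\setminus Y'$ to a cocycle for $\gamma$. Then $dg$ is a $\mu_2$-valued cocycle supported on $Y'$. Its class in
\[
H^3_{Y'}(Q')=H^1(Y')\subset H^1(Y',\Z/4)
\]
is the residue of $\gamma$. Its class in $H^3(Q')$ is $(\Sq^1+\rho)\rho^2=\rho^3$ by (F1). This proves the claim.

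Extend scalars to $\R$. The surfaces $\tilde D_\R$ have no real points, since they map to $Q_\R$. The projection formula and Lemma \ref{surface} give
\[
\rho^6=\sum_Df_{D*}(\rho^3x_D)=0\quad\text{in }H^6(Q_\R).
\]
But $Q(\C)/\sigma$ is the Grassmannian of planes in $\R^5$, and $\rho$ is the class $w_1$ of its tautological bundle. Its cohomology ring is
\[
\F_2[w_1,w_2]/(w_1^4+w_1^2w_2+w_2^2,\ w_1^5+w_1w_2^2),
\]
in which $w_1^6\ne0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{point}
Let $R$ be a real closed field, and let $X$ be projective homogeneous under a semisimple $R$-group $H$. If $\HH$ does not split over $R(X)$, then $X$ has a point over $K=R(Q)$.
\end{lemma}

\begin{proof}
The hypothesis is equivalent to $\HH$ being nonsplit over $R(X)(Q)=K(X)$. So both hypothesis and conclusion depend only on $X_K$. We may therefore twist $(H,X)$ by any cocycle with values in $H$ whose class becomes trivial over $K$. After finitely many such twists, we may assume that no further one increases the $R$-rank of $H$.

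Let $S$ be a maximal split torus of $H$, and let $M$ be the derived group of its centralizer. Then $M$ is anisotropic. Fix a maximal $R$-torus of $M$. The nontrivial element $\sigma\in G_R$ acts by $-1$ on its characters. So each root $\alpha$ of $M$ defines an anisotropic $R$-subgroup $M_\alpha$ of type $A_1$, whose simply connected cover is $\mathrm{SL}_1(\HH)$.

Suppose the root system of $M$ has an irreducible component of rank at least $2$. Then there are roots $\alpha,\beta$ with $\langle\beta,\alpha^\vee\rangle=-1$. The cocycle $\sigma\mapsto\alpha^\vee(-1)$ is the image of the cocycle $\sigma\mapsto-1$ of $\mathrm{SL}_1(\HH)$. Over $K$, the latter represents the class of $-1$ in
\[
H^1(K,\mathrm{SL}_1(\HH))=K^*/\mathrm{Nrd}(\HH_K^*).
\]
This class is trivial, because $-1$ is a sum of four squares in $K$.

Twisting by this cocycle leaves $S$ unchanged. On the Lie algebra of $M_\beta$, the element $\alpha^\vee(-1)$ fixes the Cartan line and acts by $-1$ on the complementary plane. The twist therefore makes the Killing form of $M_\beta$ indefinite, so the twisted $M_\beta$ is split. This increases the rank of $H$, a contradiction.

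Hence $M$ is isogenous to a possibly empty product of copies of $\mathrm{SL}_1(\HH)$, and it stays anisotropic over $R(X)$. A minimal parabolic $R$-subgroup $P_0$ of $H$ therefore stays minimal over $R(X)$. The stabilizer of the generic point of $X$ is a parabolic subgroup over $R(X)$. By the Borel--Tits conjugacy theorem, it contains a conjugate of $P_0$. So the fixed locus of $P_0$ on $X$ is nonempty. A Borel subgroup has exactly one fixed point on $X^s$, so this locus is a single $R$-rational point. In particular $X(K)\ne\emptyset$.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{level}]
Suppose that $X$ is projective homogeneous and $s_v=4$. Then $\HH$ does not split over $R_v(X)$. By Lemma \ref{point}, there is a finite extension $k'\subset R_v$ of $k$ such that $X$ has a point over $E=k'(Q)$. Enlarging $k'$, we may assume that $\alpha_0=\HH$ over $k'$.

This smooth point gives an $E$-embedding of $E(X)$ into an iterated Laurent series field over $E$. By Witt's theorem, $\Br(E)\to\Br(E(X))$ therefore has a retraction. The composite
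\[
\Br(F)\to\Br(E(X))\to\Br(E)
\]
sends the image of $\alpha_0$ to $\HH$. Thus $\HH\in\Br(E)\{2\}(\omega2)$, contrary to Proposition \ref{quadric}.
\end{proof}

\begin{thebibliography}{FSS2}

\bibitem[BO]{BO} O.~Benoist and J.~C.~Ottem, Two coniveau filtrations, \emph{Duke Math. J.} \textbf{170} (2021), 2719--2753.

\bibitem[BW]{BW} O.~Benoist and O.~Wittenberg, On the integral Hodge conjecture for real varieties, I, \emph{Invent. Math.} \textbf{222} (2020), 1--77; arXiv:1801.00872.

\bibitem[CK]{CK} J.~E.~Carroll and H.~Kisilevsky, Initial layers of $\Z_l$-extensions of complex quadratic fields, \emph{Compositio Math.} \textbf{32} (1976), 157--168.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[FS]{FS} B.~Fein and M.~Schacher, Brauer groups and character groups of function fields, \emph{J. Algebra} \textbf{61} (1979), 249--255.

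\bibitem[FSS1]{FSS1} B.~Fein, M.~Schacher and J.~Sonn, Brauer groups of rational function fields, \emph{Bull. Amer. Math. Soc. (N.S.)} \textbf{1} (1979), 766--768.

\bibitem[FSS2]{FSS2} B.~Fein, M.~Schacher and J.~Sonn, Brauer groups of fields of genus zero, \emph{J. Algebra} \textbf{114} (1988), 479--483.

\bibitem[GS]{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, 2nd ed., Cambridge University Press, 2017.

\bibitem[KL]{KL} N.~Katz and S.~Lang, Finiteness theorems in geometric classfield theory, \emph{Enseign. Math.} (2) \textbf{27} (1981), 285--319.

\bibitem[LLT]{LLT} T.~Y.~Lam, D.~Leep and J.-P.~Tignol, Biquaternion algebras and quartic extensions, \emph{Publ. Math. IH\'ES} \textbf{77} (1993), 63--102.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[SS]{SS} J.~Sonn and J.~Swallow, Brauer groups of genus zero extensions of number fields, \emph{Trans. Amer. Math. Soc.} \textbf{357} (2005), 2723--2738; arXiv:math/0302019.

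\end{thebibliography}
\end{document}
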